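# Short proofs of the Pólya–Wiman properties of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi(x)=\sum\alpha_nx^n$ be a real formal power series and $D=d/dx$. Kim and Kim proved that the iterates $\phi(D)^m$ eventually remove the nonreal zeros of every real polynomial exactly when $\alpha_0=0$ or $2\alpha_0\alpha_2<\alpha_1^2$. They also stated that if $\phi$ is not a Laguerre–Pólya function, then for some Laguerre–Pólya function $f$ of genus $0$ every $\phi(D)^mf$ has infinitely many nonreal zeros. We derive the first result from the binomial theorem and the second from Baire's theorem. The second needs a correction, since it fails for $\phi(x)=\sqrt{1+x}$. We prove it for every exponent $m$ such that $\phi^m$ is not a Laguerre–Pólya function, and show that it fails for every other exponent.

## 1. Introduction

An entire function is *real* if its Taylor coefficients at the origin are real. For such a function $f$, let $Z_C(f)$ count its nonreal zeros with multiplicity, with the convention $Z_C(0)=0$. The *Laguerre–Pólya class* $\mathcal{LP}$ consists of $0$ and the locally uniform limits of real polynomials with only real zeros. It is closed under products, differentiation and locally uniform limits. By the theorem of Laguerre and Pólya [6, Chapter VIII], its members are the functions
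$$
cx^\mu e^{bx-\gamma x^2}\prod_j\left(1-\frac{x}{a_j}\right)e^{x/a_j},\tag{1.1}
$$
where $b,c,a_j$ are real, $\gamma\ge0$, $\mu\geq 0$ is an integer and $\sum a_j^{-2}<\infty$. The Pólya–Wiman theorem [2, 5] says that if $f$ is a real polynomial times a function in $\mathcal{LP}$, then all sufficiently high derivatives of $f$ belong to $\mathcal{LP}$.

Given a formal power series $\phi(x)=\sum\alpha_nx^n$, put $\phi^{(n)}(0)=n!\,\alpha_n$, and write $\phi\in\mathcal{LP}$ if $\phi$ is the Taylor series of a function in $\mathcal{LP}$. An entire function $f$ belongs to $\operatorname{dom}\phi(D)$ if the series
$$
\phi(D)f=\sum_{n=0}^\infty\alpha_nf^{(n)}
$$
converges locally uniformly. It belongs to $\operatorname{dom}\phi(D)^m$ if $\phi(D)$ can be applied to it $m$ times in succession. On polynomials, $\phi(D)\psi(D)=(\phi\psi)(D)$. Following [4], we say that $\phi$ has the *Pólya–Wiman property* with respect to $f$ if all the iterates $\phi(D)^mf$ are defined and $Z_C(\phi(D)^mf)\to0$.

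Craven and Csordas [1, Theorem 2.4] obtained the first result below in the case $\phi'(0)=0$. The next two theorems, in full, are due to Kim and Kim [4, Theorems 1.1 and 1.2].

**Theorem 1.1.** *Let $\phi$ be a real formal power series with $\phi(0)\ne0$ and $\phi''(0)\phi(0)<\phi'(0)^2$, and let $f$ be a nonzero real polynomial. Then $\phi(D)^mf$ has only real and simple zeros for all sufficiently large $m$.*

**Theorem 1.2.** *Let $\phi$ be a real formal power series, not of the form $ce^{\gamma x}$, with $\phi(0)\neq0$ and $\phi''(0)\phi(0)\ge\phi'(0)^2$. Let $p$ be the least integer $n\ge2$ with $\phi^{(n)}(0)\phi(0)^{n-1}\ne\phi'(0)^n$. If $f$ is a real polynomial of degree at least $p$, then $Z_C(\phi(D)^mf)>0$ for all sufficiently large $m$.*

*Remark.* If $\phi(0)=0$, then $\phi(D)^mf=0$ for $m>\deg f$. If $\phi(x)=ce^{\gamma x}$ with $c\neq 0$, then $\phi(D)$ is a multiple of a real translation and leaves $Z_C$ unchanged. So $\phi$ has the Pólya–Wiman property with respect to all real polynomials if and only if $\phi(0)=0$ or $\phi''(0)\phi(0)<\phi'(0)^2$.

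For transcendental functions, [4, Theorem 1.3] asserts the following.

**Statement A.** *If $\phi$ is a real formal power series and $\phi\notin\mathcal{LP}$, then some $f\in\mathcal{LP}$ of genus $0$ satisfies $f\in\operatorname{dom}\phi(D)^m$ and $Z_C(\phi(D)^mf)=\infty$ for all $m\ge1$.*

In this generality the statement is false. The binomial series $\phi(x)=(1+x)^{1/2}$ is not in $\mathcal{LP}$, but for every $f\in\mathcal{LP}$ of genus $0$ we have
$$
\phi(D)^2f=f+f'=e^{-x}(e^xf)'\in\mathcal{LP}.
$$
(The first equality is justified in Section 4.) The proof in [4] takes for granted that $\phi\notin\mathcal{LP}$ implies $\phi^m\notin\mathcal{LP}$, and this is the step that fails. We prove the following corrected form.

**Theorem 1.3.** *For every real formal power series $\phi$ there is an $f\in\mathcal{LP}$ of genus $0$ such that $f\in\operatorname{dom}\phi(D)^m$ for all $m\ge1$, and*
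$$
Z_C(\phi(D)^mf)=\infty\qquad\text{for every } m\geq 1 \text{ with }\phi^m\notin\mathcal{LP}.
$$

The next theorem shows that no further exponent can be included.

**Theorem 1.4.** *Let $\phi$ be a real formal power series and $E=\{m\ge1:\phi^m\in\mathcal{LP}\}$.*

1. *If $m\in E$ and $f\in\mathcal{LP}$ has genus $0$, then $f\in\operatorname{dom}\phi(D)^m$ and $\phi(D)^mf=(\phi^m)(D)f\in\mathcal{LP}$.*
2. *If $\phi\notin\mathcal{LP}$, then $E$ is either empty or equal to $\{q,2q,3q,\dots\}$ for some $q\ge2$. It is empty if, in addition, $\phi$ has radius of convergence $0$ or represents a function meromorphic in the plane.*

Thus the conclusion of Statement A holds for $\phi$ if and only if $E$ is empty, and Theorem 1.3 contains every true case of it. In particular, Statement A is correct for entire $\phi$. The consequence drawn from it in [4] is correct without restriction: every $\phi\notin\mathcal{LP}$ lacks the Pólya–Wiman property with respect to some $f\in\mathcal{LP}$ of genus $0$.

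Theorems 1.1 and 1.2 are proved in Section 2. We keep the rescaling of [4], which refines that of [1], but read off its limit from a finite binomial expansion. A sum of squares then replaces the exact description of the zeros of the limit, for which [4] uses Mittag-Leffler functions and Jensen polynomials.

Theorem 1.3 is proved in Section 3. Two ideas there come from [4]: the use of Pólya's characterization of $\mathcal{LP}$, and the creation of a distant nonreal zero by a factor $(1+x/c)^d$. The simplification is to choose a norm in which $\phi(D)$ is bounded. One inequality then replaces the growth and convergence lemmas of [4], and Baire's theorem replaces its inductive construction with families of disjoint disks. Category arguments are a standard source of entire functions with prescribed behavior under differential operators; see, for instance, [3].

Section 4 proves Theorem 1.4, which is needed only to show that the correction is necessary and sharp.

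## 2. Proof of Theorems 1.1 and 1.2

Write $M^d(x)=x^d$. For polynomials of bounded degree, convergence means convergence of the coefficients, which is equivalent to locally uniform convergence and to convergence in any norm. We use Hurwitz's theorem in this form: if entire functions $g_k$ tend locally uniformly to $g\not\equiv0$, and $g$ has a zero in an open set $G$, then for large $k$ the function $g_k$ is not identically zero and has a zero in $G$.

Both theorems follow from the next one, which is [4, Theorem 2.1]. Its proof is given at the end of the section. For $p=2$ it is akin to Marcus's finite free central limit theorem [7, Theorem 6.7].

**Theorem 2.1.** *Let $\phi$ be a formal power series such that*
$$
\phi(x)=e^{\alpha x}+\beta x^p+(\text{terms of higher order}),\qquad p\ge2,\quad \beta\ne0,
$$
*and let $f$ be a monic polynomial of degree $d$. Then, as $m\to\infty$, the polynomials*
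$$
f_m(x)=m^{-d/p}\,(\phi(D)^mf)(m^{1/p}x-m\alpha)
$$
*converge to*
$$
h(x)=\sum_{0\le k\le d/p}\frac{\beta^k}{k!}\,\frac{d!}{(d-pk)!}\,x^{d-pk}.
$$

In Theorems 1.1 and 1.2 we may divide $\phi$ and $f$ by constants, so we assume that $\phi(0)=1$ and that $f$ is monic of degree $d\geq 1$. (Constant $f$ is trivial.) Theorem 2.1 then applies with $\alpha=\phi'(0)$ and $\beta=(\phi^{(p)}(0)-\alpha^p)/p!$, where $p=2$ in the case of Theorem 1.1. The polynomial $f_m$ is real of degree $d$ and comes from $\phi(D)^mf$ by a real affine change of variable. It is therefore enough to study $f_m$.

*Proof of Theorem 1.1.* Here $\beta=-b^2$ with $b>0$, and $h(x)=b^dH_d(x/(2b))$, where $H_d(x)=(-1)^de^{x^2}D^de^{-x^2}$ is the Hermite polynomial. By Rolle's theorem, $H_d$ has $d$ distinct real zeros. So $h$ takes nonzero values of alternating sign at some real points $x_0<\dots<x_d$. For large $m$ the same is true of $f_m$, which then has $d$ distinct real zeros. ∎

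*Proof of Theorem 1.2.* Here $d\ge p$, so $h\ne M^d$, and $\beta>0$ if $p=2$. Let $z_1,\dots,z_d$ be the zeros of $h$. Since $h$ has no term in $x^{d-1}$, the sum $\sum z_j^2$ is $-2$ times the coefficient of $x^{d-2}$. This equals $-2\beta d(d-1)$ if $p=2$, and $0$ if $p\ge3$. In both cases $\sum z_j^2\le0$, while the $z_j$ are not all $0$. Hence $h$ has a nonreal zero, and by Hurwitz's theorem so does $f_m$ for large $m$. ∎

*Proof of Theorem 2.1.* Write $e^{-\alpha D}\phi(D)=I+L$, so that $L=\beta D^p+(\text{higher powers of } D)$. Then $L^kf=0$ for $pk>d$. For $pk\le d$, the polynomial $L^kf$ has leading term $\beta^k\frac{d!}{(d-pk)!}x^{d-pk}$. By Taylor's formula, $(\phi(D)^mf)(x-m\alpha)=((I+L)^mf)(x)$, so the binomial theorem gives
$$
f_m(x)=\sum_{0\le k\le d/p}\frac{\binom mk}{m^k}\cdot\frac{(L^kf)(m^{1/p}x)}{(m^{1/p})^{d-pk}}.
$$
In each summand the first factor tends to $1/k!$, and the second tends to the leading term of $L^kf$. ∎

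## 3. Proof of Theorem 1.3

We first fit a space of entire functions to the real series $\phi(x)=\sum\alpha_nx^n$.

**Lemma 3.1.** *There is a Banach space $\mathcal B$ of real entire functions, containing all real polynomials, such that*

1. *$|f(z)|\le\|f\|\,e^{2\sqrt{|z|}}$ for all $f\in\mathcal B$ and $z\in\mathbb C$;*
2. *$\mathcal B\subset\operatorname{dom}\phi(D)$, and $\phi(D)$ is a bounded operator from $\mathcal B$ to $\mathcal B$.*

*Proof.* Define
$$
w_0=1,\qquad w_n=n!+\sum_{k=1}^n|\alpha_k|\,w_{n-k}\quad(n\geq1),
$$
and let $\mathcal B$ be the space of real power series $f$ with
$$
\|f\|=\sum_{n=0}^\infty w_n\,|f^{(n)}(0)|<\infty .
$$
This is a weighted $\ell^1$ space, so it is complete. Since $w_n\ge n!$, each $f\in\mathcal B$ is entire and
$$
|f(z)|\le\|f\|\sum_{n=0}^\infty\frac{|z|^n}{(n!)^2}\le\|f\|\,e^{2\sqrt{|z|}}.
$$
By the choice of $w_n$,
$$
\sum_{k=0}^\infty\|\alpha_kf^{(k)}\|=\sum_{n=0}^\infty|f^{(n)}(0)|\sum_{k=0}^n|\alpha_k|\,w_{n-k}\le(|\alpha_0|+1)\,\|f\|.
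$$
So $\sum\alpha_kf^{(k)}$ converges in $\mathcal B$, hence locally uniformly by (1), and its sum has norm at most $(|\alpha_0|+1)\|f\|$. ∎

As in [4], the hypothesis $\phi^m\notin\mathcal{LP}$ enters through a classical theorem [8, 9].

**Theorem (Pólya).** *If $\psi$ is a real formal power series and $\psi\notin\mathcal{LP}$, then $Z_C(\psi(D)M^d)>0$ for some $d\geq1$.*

*Remark.* We recall the standard argument. Let $\psi(x)=\sum b_nx^n\ne0$ have order $\mu$ at the origin, and suppose that $Z_C(\psi(D)M^d)=0$ for all $d$. The polynomials
$$
J_d(x)=\left(\frac xd\right)^d(\psi(D)M^d)\left(\frac dx\right)=\sum_{n=0}^d\frac{d!}{(d-n)!\,d^n}\,b_nx^n\qquad(d>\mu)
$$
tend to $\psi$ coefficientwise and have the form $c_dx^\mu\prod_j(1+t_{d,j}x)$ with real $t_{d,j}$. Convergence of the three lowest coefficients bounds $c_d$, $\sum_j t_{d,j}$ and $\sum_j t_{d,j}^2$. Since $|1+tz|^2\le\exp(2t\operatorname{Re}z+t^2|z|^2)$ for real $t$, the $J_d$ are locally uniformly bounded. By Montel's theorem, $\psi\in\mathcal{LP}$.

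*Proof of Theorem 1.3.* Let $\mathcal P$ be the set of real polynomials $P$ with $P(0)=1$ and only negative zeros. Its closure $X$ in $\mathcal B$ is a nonempty complete metric space. By Lemma 3.1(1), every $f\in X$ belongs to $\mathcal{LP}$ and has order at most $1/2$, so it has genus $0$ by Hadamard's factorization theorem. By Lemma 3.1(2), $X\subset\operatorname{dom}\phi(D)^m$ for every $m$.

For positive integers $m$ and $N$ with $\phi^m\notin\mathcal{LP}$, put
$$
U_{m,N}=\{f\in X:\ \phi(D)^mf\not\equiv0\text{ and }\phi(D)^mf\text{ has a nonreal zero of modulus}>N\}.
$$
Any $f$ lying in all these sets satisfies the theorem. By Baire's theorem, it suffices to show that each of them is open and dense in $X$.

If $f_k\to f$ in $X$, then $\phi(D)^mf_k\to\phi(D)^mf$ locally uniformly, by Lemma 3.1. Hurwitz's theorem therefore shows that $U_{m,N}$ is open.

For density it is enough to approximate a given $P\in\mathcal P$. Pólya's theorem, applied to $\phi^m$, gives a $d$ such that the polynomial $\phi(D)^mM^d$ is nonzero and has a nonreal zero $a$. For large $c>0$ put
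$$
P_c(x)=P(x)\left(1+\frac xc\right)^d,\qquad Q_c(x)=\frac{c^d}{P(-c)}\,P_c(x-c)=x^d\,\frac{P(x-c)}{P(-c)}.
$$
Then $P_c\in\mathcal P$. As $c\to\infty$ we have $P_c\to P$ and $Q_c\to M^d$. The degrees are bounded, so both limits hold in $\mathcal B$, and $\phi(D)^mQ_c\to\phi(D)^mM^d$.

By Hurwitz's theorem, for large $c$ the polynomial $\phi(D)^mQ_c$ is nonzero and has a zero $a_c$ with $|a_c-a|<|\operatorname{Im}a|$. Since $\phi(D)$ commutes with translations, $\phi(D)^mP_c$ is nonzero and vanishes at $a_c-c$. This point is nonreal and tends to infinity with $c$. Hence $P_c\in U_{m,N}$ for all large $c$, which proves density. ∎

*Remark.* The proof shows that the conclusion of Theorem 1.3 holds for all $f$ in a dense $G_\delta$ subset of $X$.

## 4. Proof of Theorem 1.4

We may assume that $\phi\ne0$. Observe first that if $E$ contains some $m$, then $\phi$ has positive radius of convergence. Indeed, write $\phi=ax^\mu u$ with $u(0)=1$. Then $u^m$ is entire, and $u$, its unique formal $m$-th root with constant term $1$, is the Taylor series of an analytic branch of that root.

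*Proof of (1).* Choose $0<\epsilon<1$ with $\sum|\alpha_n|\epsilon^n<\infty$. A function of genus $0$ has exponential type $0$, so $|f(z)|\le Ce^{\epsilon|z|/e}$ for some $C$. Cauchy's estimate on the circle of radius $en/\epsilon$ about $z$, together with $n!\le n^n$, gives
$$
|f^{(n)}(z)|\le C\epsilon^ne^{|z|}\qquad(n\geq0,\ z\in\mathbb C).\tag{4.1}
$$
Hence for each $j$ the multiple series $\sum\alpha_{n_1}\cdots\alpha_{n_j}f^{(n_1+\dots+n_j)}$ converges absolutely and locally uniformly. Differentiating termwise and regrouping, we find that $f\in\operatorname{dom}\phi(D)^m$ and $\phi(D)^mf=\Phi(D)f$, where $\Phi=\phi^m\in\mathcal{LP}$.

That $\Phi(D)f\in\mathcal{LP}$ is known (see [1, Section 3]), and the usual argument is brief. Take real polynomials $\Phi_k$ with only real zeros that converge locally uniformly to $\Phi$. For real $a$, the operator $g\mapsto(D+a)g=e^{-ax}(e^{ax}g)'$ preserves $\mathcal{LP}$, so $\Phi_k(D)f\in\mathcal{LP}$. By (4.1) and Cauchy's bound for the coefficients of $\Phi_k-\Phi$,
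$$
|\Phi_k(D)f(z)-\Phi(D)f(z)|\le\frac{Ce^{|z|}}{1-\epsilon}\,\max_{|\zeta|=1}|\Phi_k(\zeta)-\Phi(\zeta)|.
$$
The right side tends to $0$ locally uniformly, so $\Phi(D)f\in\mathcal{LP}$. ∎

*Proof of (2).* Suppose that a nonzero real series $\psi$ represents a function meromorphic in the plane, and that $\psi^k\in\mathcal{LP}$ for some $k\geq1$. We claim that $\psi\in\mathcal{LP}$. Clearly $\psi$ has no poles, and each zero of $\psi^k$ has multiplicity divisible by $k$. Thus (1.1) gives $\psi^k=cg^k$ with $g\in\mathcal{LP}$. The quotient $\psi/g$ is then a constant, necessarily real, and the claim follows. Together with the opening observation of this section, it proves the last assertion of (2).

The set $E$ is closed under addition. If $m>n$ both lie in $E$, then $\phi^{m-n}=\phi^m/\phi^n$ is meromorphic in the plane, and its $m$-th power $(\phi^m)^{m-n}$ is in $\mathcal{LP}$. So $m-n\in E$ by the claim. A nonempty $E$ therefore consists of the multiples of its least element $q$, and $q\ge2$ because $\phi\notin\mathcal{LP}$. ∎

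*Remark.* Every $q\geq2$ occurs, as $\phi(x)=(1+x)^{1/q}$ shows. For this series, the function $f$ of Theorem 1.3 has $Z_C(\phi(D)^mf)=0$ when $q$ divides $m$, and $Z_C(\phi(D)^mf)=\infty$ otherwise.

## References

1. T. Craven and G. Csordas, *Differential operators of infinite order and the distribution of zeros of entire functions*, J. Math. Anal. Appl. **186** (1994), 799–820.
2. T. Craven, G. Csordas and W. Smith, *The zeros of derivatives of entire functions and the Pólya–Wiman conjecture*, Ann. of Math. (2) **125** (1987), 405–431.
3. G. Godefroy and J. H. Shapiro, *Operators with dense, invariant, cyclic vector manifolds*, J. Funct. Anal. **98** (1991), 229–269.
4. M.-H. Kim and Y.-O. Kim, *On the Pólya–Wiman properties of differential operators*, arXiv:1506.00350. All references are to the version dated June 1, 2015.
5. Y.-O. Kim, *A proof of the Pólya–Wiman conjecture*, Proc. Amer. Math. Soc. **109** (1990), 1045–1052.
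6. B. Ja. Levin, *Distribution of Zeros of Entire Functions*, revised ed., Transl. Math. Monographs **5**, Amer. Math. Soc., 1980.
7. A. W. Marcus, *Polynomial convolutions and (finite) free probability*, arXiv:2108.07054.
8. G. Pólya, *Algebraische Untersuchungen über ganze Funktionen vom Geschlechte Null und Eins*, J. Reine Angew. Math. **145** (1915), 224–249.
9. G. Pólya and I. Schur, *Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen*, J. Reine Angew. Math. **144** (1914), 89–113.
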